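# Hadamard convergence for linear systems on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the symmetric and alternating convolution powers of a curve in its Jacobian have complexity growing only polynomially in the exponent, in every characteristic. As a consequence, the space of sections with simple zeros of a line bundle on a fixed curve has total Betti number bounded by a polynomial in the degree. As an application, we prove the Hadamard convergence conjecture of Bilu, Das and Howe for curves over every finite field, with an error term of optimal exponential rate. We also prove Hadamard convergence under general conditions on orders of vanishing.

## 1. Introduction

We study the cohomology of fibres of Abel–Jacobi maps, with coefficients in the sheaves that underlie the Möbius function and the divisor functions of a curve. General estimates bound these cohomology groups by an exponential function of the degree. We obtain polynomial bounds. The difference matters for arithmetic over a small finite field, where an exponential loss cannot be absorbed.

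Our main application concerns the following topology on zeta functions. Identify the rational functions $f\in\mathbb C(t)$ satisfying $f(0)=1$ with the group ring $\mathcal R=\mathbb Z[\mathbb C^\times]$, by sending $\prod_\alpha(1-\alpha t)^{-k_\alpha}$ to $\sum_\alpha k_\alpha[\alpha]$. The *Hadamard norm* is
$$\Big\|\sum k_\alpha[\alpha]\Big\|=\sum|k_\alpha|\,|\alpha| .$$
The completion $\mathcal H$ of $\mathcal R$ is a ring of meromorphic functions, called Hadamard functions [BDH]. For a variety $Y/\mathbb F_q$ we write $Z_Y\in\mathcal R$ for its zeta function, and we put $\mathbb L=Z_{\mathbb A^1}=[q]$. All ring operations below are those of $\mathcal H$.

Let $X\subset\mathbb P^M_{\mathbb F_q}$ be smooth and projective, and let $U_d$ be the variety of degree $d$ forms whose zero locus is transverse to $X$. Bilu, Das and Howe [BDH, Conjecture 1.4.2] conjectured that
$$\lim_{d\to\infty}\mathbb L^{-\dim U_d}Z_{U_d}=\zeta_X(\dim X+1)^{-1}\ \text{ in }\mathcal H,\qquad\text{where }\ \zeta_X(w):=\sum_{k\ge0}Z_{\operatorname{Sym}^kX}\,\mathbb L^{-wk}.\tag{1}$$
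For $X\cong\mathbb P^1$ the sequence is eventually constant. From now on, $C$ denotes a smooth projective geometrically connected curve of genus $g\ge1$. For a line bundle $L$ on $C$, let $U_L\subset H^0(C,L)$ be the open set of nonzero sections with only simple zeros.

**Theorem A.** *Let $C$ be defined over any finite field $\mathbb F_q$. For every line bundle $L$ on $C$ of degree $n\ge 2g-1$,*
$$\big\|\mathbb L^{g-1-n}Z_{U_L}-\zeta_C(2)^{-1}\big\|\ \ll_C\ n^{4g-1}q^{-3n/4}.$$
*The constant $3/4$ cannot be increased. In particular, (1) holds for every smooth projective geometrically connected curve $X$, in every projective embedding and over every finite field.*

Poonen's Bertini theorem [Po] gives the limit (1) after counting points over each extension of $\mathbb F_q$. The theorem of Vakil and Wood [VW] gives it one weight at a time. The Hadamard topology refines both of these modes of convergence, and neither theorem controls the number of zeros and poles of the error term. The case of curves was claimed in an early version of [BH], but the intended argument contained a mistake; see [BDH, Remark 1.4.4]. To our knowledge, (1) had not been established for any curve of positive genus. Our method is specific to curves, and we make no claim about (1) when $\dim X\ge2$.

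**Remark 1.0.1.** Several ideas in the proof come from earlier work. Convolution powers of a curve in its Jacobian were studied by Weissauer [We], and Lemma 3.1.1 below is a special case of the structure theory developed there and by Krämer–Weissauer [KW]; we include a direct proof. Computing characteristic classes of convolutions by Pontryagin products is in the spirit of Krämer [Kr]. Stalks of perverse sheaves on Jacobians were bounded by intersection theory in work of Shende–Tsimerman [ST] and Sawin [Sa], who let the genus grow. We use the resulting general theory of complexity [SFFK]. Our contribution is the estimate in Theorem B for fixed genus and growing exponent, together with its applications.

In the rest of the introduction, §1.1 locates the difficulty in an example, §1.2 states the geometric results, §1.3 treats more general local conditions, and §1.4 describes the organization of the paper.

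### 1.1. The sieve for reduced divisors

Write $\mu$ for the Möbius function on effective divisors. Inclusion-exclusion gives
$$\#U_L(\mathbb F_q)=\sum_{k\le n/2}\ \sum_{\deg S=k}\mu(S)\,\big(q^{h^0(L(-2S))}-1\big).$$
If $n-2k\ge2g-1$, then Riemann–Roch evaluates the inner sum in terms of the zeta function of $C$. At most $g$ values of $k$ remain. Each of them contributes the sign-isotypic cohomology of
$$Y_k=\{(x_1,\dots,x_k,D)\in C^k\times \operatorname{Sym}^{n-2k}C\ :\ 2x_1+\dots+2x_k+D\in|L|\}.\tag{2}$$
These varieties have dimension about $n/2$, so they are negligible both for point counts and for weights. The Hadamard norm also sees their Betti numbers.

Suppose that $g=1$ and $n=2k$. Each reduced component of $Y_k$ is then a translate of the kernel of the sum map $C^k\to C$. Its cohomology is $\Lambda^\bullet V\otimes\Lambda^\bullet V$, where $V$ is the standard $(k-1)$-dimensional representation of $\mathfrak S_k$. This has dimension $4^{k-1}$. However, the sign character occurs in $\Lambda^iV\otimes\Lambda^jV$ only when $i+j=k-1$, and then once. So the sign part has dimension just $k$.

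In higher genus the varieties $Y_k$ can be singular and vary with $L$. We will show that a similar collapse takes place, without computing their cohomology.

### 1.2. Convolution powers

Let the ground field be $\mathbb C$ or $\overline{\mathbb F}_p$. Embed $C$ in its Jacobian $J$ using a base point, and embed $J$ in projective space by $|3\Theta|$. The *complexity* $c(K)$ of an $\ell$-adic complex $K$ on $J$ is the largest total Betti number of its restrictions to generic linear sections (see §2.3). Up to a constant, it bounds all stalks of $K$, including those at special points.

For a nonzero integer $a$, let $C_a$ be the disjoint union of $|a|$ copies of $C$. Let $\varepsilon_a$ be the trivial character of $\mathfrak S_k$ if $a>0$, and the sign character if $a<0$. Write $\pi:C_a^k\to J$ for the sum map and $[\varepsilon]$ for the $\varepsilon$-isotypic part, and set
$$K_{a,k}=(R\pi_*\overline{\mathbb Q}_\ell)[\varepsilon_a],\qquad B(a,k)=\binom{k+4g|a|-1}{k}.$$
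Thus $\sum_kB(a,k)t^k=(1-t)^{-4g|a|}$.

**Theorem B.** *We have $c(K_{a,k})\ll_C B(a,k)$, uniformly in $a\neq0$ and $k\ge1$. In particular, $c(K_{\pm1,k})\ll_C k^{4g-1}$.*

The complex $K_{-1,k}$ is the one relevant to §1.1. Running the sieve on sheaves instead of functions gives the next result.

**Theorem C.** *Let $C$ be defined over $\mathbb C$ or $\overline{\mathbb F}_p$. For every line bundle $L$ of degree $n\ge2g-1$,*
$$\sum_i\dim H^i(U_L,\overline{\mathbb Q}_\ell)\ \ll_C\ n^{4g-1}.$$

### 1.3. Prescribed orders of vanishing

The uniformity in $a$ in Theorem B lets us treat Euler products that are not finite products of zeta values. Let $\mathcal S\subset\mathbb Z_{\ge0}^r$ contain $0$ and the unit vectors. For line bundles $\mathbf L=(L_1,\dots,L_r)$ on $C/\mathbb F_q$, let $U_{\mathbf L,\mathcal S}$ be the constructible set of tuples of nonzero sections whose vector of vanishing orders lies in $\mathcal S$ at every geometric point. Put
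$$h(t)=\prod_{i=1}^r(1-t_i)\cdot\sum_{u\in\mathcal S}t^u .$$
This series converges on the open unit polydisc, and $h-1$ has no terms of total degree less than two. Hence there are unique integers $a_e$, indexed by the $e\in\mathbb Z_{\ge0}^r$ with $|e|:=\sum e_i\ge2$, such that
$$h(t)=\prod_e(1-t^e)^{-a_e}.\tag{3}$$

**Theorem D.** *Suppose that $h$ has no zero on the polydisc $|t_i|\le1/q$. This holds for every $\mathcal S$ and every $q$ when $r=1$. Then $\prod_e\zeta_C(|e|)^{a_e}$ converges in $\mathcal H$, and*
$$\mathbb L^{-\sum_ih^0(L_i)}\,Z_{U_{\mathbf L,\mathcal S}}\longrightarrow\prod_e\zeta_C(|e|)^{a_e}\quad\text{in }\mathcal H\qquad\text{as }\min_i\deg L_i\to\infty .$$

The case $r=1$ covers Bertini problems with conditions on the multiplicities of zeros. For Bertini problems with Taylor conditions, [BDH, §1.4] also leaves open whether the expected limit is a Hadamard function. Theorem D answers this for the conditions considered here.

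**Remark 1.3.1.** Let $\mathcal S$ consist only of $0$ and the unit vectors. Then $h=(1+\sum t_i)\prod(1-t_i)$, and the hypothesis reads $r<q$. The same threshold appears in [BDH, §1.5] for coloured configuration spaces, where no linear equivalence classes are prescribed. Computations reported there suggest that Hadamard convergence fails for $r=q=2$ on the affine line.

### 1.4. Outline

In §2 we fix notation and recall what we need about divisor functions and complexity. In §3 we prove Theorem B and deduce Betti bounds for varieties such as (2). In §4 we set up the sieve in $\mathcal R$ and prove Theorem D. In §5 we specialize to simple zeros and prove Theorems A and C.

## 2. Preliminaries

We fix a prime $\ell$ invertible in the ground field and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Cohomology is geometric, with coefficients in $\overline{\mathbb Q}_\ell$ unless others are shown. Implied constants may depend on $C$ (hence on $q$), on $\ell$ and on $r$. They never depend on the line bundles.

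### 2.1. The Hadamard norm

The norm is submultiplicative, and $\|\mathbb L^mx\|=q^m\|x\|$ for $m\in\mathbb Z$. For $j\geq1$, define a ring homomorphism $N_j:\mathcal R\to\mathbb C$ by $N_j[\alpha]=\alpha^j$. These homomorphisms separate the elements of $\mathcal R$. We have $N_jZ_Y=\#Y(\mathbb F_{q^j})$ and $|N_1x|\le\|x\|$.

For a finite-dimensional graded vector space $M$ with an invertible Frobenius action, let $[M]\in\mathcal R$ be the alternating sum of the classes of its eigenvalues. Let $Y/\mathbb F_q$ be proper. By Deligne [De, 3.3.4], the eigenvalues on $H^i(Y)$ have absolute value at most $q^{i/2}$. So if $M$ is a Frobenius-stable summand of $H^\bullet(Y)$ that vanishes in degrees greater than $w$, then
$$\|[M]\|\le q^{w/2}\dim M.\tag{4}$$
One may always take $w=2\dim Y$.

### 2.2. Divisor functions

For effective divisors $S$ on $C_{\mathbb F_{q^j}}$, define integers $\tau_a(S)$ by the formal identity
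$$\sum_S\tau_a(S)\,T^S=\prod_x(1-T^x)^{-a},$$
where $x$ runs over closed points. Thus $\tau_{-1}=\mu$. For $a\ne0$, let $\mathcal F_{a,k}$ be the $\varepsilon_a$-part of the pushforward of $\overline{\mathbb Q}_\ell$ along the finite map $C_a^k\to\operatorname{Sym}^kC$.

**Lemma 2.2.1.** *The trace of Frobenius on the stalk of $\mathcal F_{a,k}$ at $S\in(\operatorname{Sym}^kC)(\mathbb F_{q^j})$ is $(\operatorname{sgn}a)^k\tau_a(S)$.*

*Proof.* Let $W$ be the vector space with basis $C_a(\overline{\mathbb F}_q)$. Its symmetric and exterior algebras are graded by effective divisors on $C_{\overline{\mathbb F}_q}$. The stalk is the degree $S$ part of $\operatorname{Sym}^kW$ if $a>0$, and of $\Lambda^kW$ if $a<0$. A closed point $x$ of degree $d$ gives $|a|$ Frobenius cycles of length $d$ in the basis. The graded trace of one such cycle is $(1-T^x)^{-1}$ on the symmetric algebra and $1-(-1)^dT^x$ on the exterior algebra. Multiplying over all cycles gives the claim. ∎

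By the Künneth formula, $H^\bullet(C_a^k)[\varepsilon_a]$ is a graded symmetric or exterior power of a space of dimension $(2g+2)|a|\le4g|a|$. Therefore
$$\dim H^\bullet(C_a^k)[\varepsilon_a]\le B(a,k).\tag{5}$$
For $a=-1$ we have, more precisely,
$$H^\bullet(C^k)[\operatorname{sgn}]=\bigoplus_{i=0}^2\Lambda^i\big(H^0(C)\oplus H^2(C)\big)\otimes\operatorname{Sym}^{k-i}H^1(C).\tag{6}$$
This space has dimension $O((k+1)^{2g-1})$ and vanishes in degrees greater than $k+1$.

Put $\sigma_{a,k}=(\operatorname{sgn}a)^k\big[H^\bullet(C_a^k)[\varepsilon_a]\big]\in\mathcal R$. Lemma 2.2.1 and the Grothendieck–Lefschetz formula give $N_j\sigma_{a,k}=\sum_{\deg S=k}\tau_a(S)$. It follows that $\sum_k\sigma_{a,k}t^k=(\sum_kZ_{\operatorname{Sym}^kC}\,t^k)^a$ in $\mathcal R[[t]]$. By (4) and (5), $\|\sigma_{a,k}\|\le q^kB(a,k)$. So for $w\ge2$ there is an absolutely convergent expansion
$$\zeta_C(w)^a=\sum_{k\ge0}\sigma_{a,k}\,\mathbb L^{-wk}\quad\text{in }\mathcal H.\tag{7}$$

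### 2.3. Complexity

Let $X\subset\mathbb P^M$ be a projective variety over an algebraically closed field, and let $K\in D^b_c(X,\overline{\mathbb Q}_\ell)$. Let $X_m$ be the intersection of $X$ with $m$ independent generic hyperplanes, taken over an algebraic closure of the field generated by their coefficients. The complexity of $K$ is
$$c(K)=\max_{m\ge0}\ \dim H^\bullet(X_m,K).$$
We use the following part of the main theorem of [SFFK].

**Theorem 2.3.1** ([SFFK, Theorem 6.8]). *Let $f:X\to X'$ be a morphism of embedded projective varieties. For all complexes $K,K_1,K_2$ on $X$ and $K'$ on $X'$,*
$$c(Rf_*K)\ll c(K),\qquad c(f^*K')\ll c(K'),\qquad c(K_1\otimes K_2)\ll c(K_1)\,c(K_2).$$
*The implied constants depend on $f$ and the embeddings, but not on the complexes.*

A rank one skyscraper sheaf has complexity $1$. Tensoring with it shows that
$$\dim H^\bullet(K_x)\ll c(K),\quad\text{uniformly in the closed point }x.\tag{8}$$
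On a fixed abelian variety, the convolution $K_1*K_2$ is the pushforward of $K_1\boxtimes K_2$ along addition. Theorem 2.3.1 gives
$$c(K_1*K_2)\ll c(K_1)\,c(K_2).\tag{9}$$
Iterating (9) yields only an exponential bound for $c(K_{a,k})$.

## 3. The complexity of convolution powers

In this section we work over $\mathbb C$ or $\overline{\mathbb F}_p$ and prove Theorem B. Fix $a\ne0$ and $k\ge1$, and write $\varepsilon=\varepsilon_a$. Let $J=J_0\supset J_1\supset\dots\supset J_g$ be generic linear sections, defined over an algebraically closed extension $\Omega$ of the ground field. Set $W_m=\pi^{-1}(J_m)\subset C_a^k$. By proper base change,
$$H^\bullet(J_m,K_{a,k})=H^\bullet(W_m)[\varepsilon].$$
In §3.1 we show that $K_{a,k}$ is a shifted perverse sheaf up to constant summands, which will control these groups below the middle degree. In §3.2 we show that $W_m$ is smooth and compute the Euler characteristic of its $\varepsilon$-part. We combine the two in §3.3.

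### 3.1. Perversity

**Lemma 3.1.1.** *There is a decomposition $K_{a,k}\cong P[-k]\oplus K'$, where $P$ is perverse and $K'$ is a direct sum of at most $B(a,k)$ shifts of the constant sheaf. Moreover, the cohomology sheaves of $K_{-1,k}$ vanish in degrees greater than $k+1$.*

*Proof.* Let $\delta$ be the perverse sheaf $\overline{\mathbb Q}_{\ell,C}[1]$ on $J$. Then $K_{a,k}[k]$ is a summand of a sum of copies of $\delta^{*k}$. By the decomposition theorem [BBD], each $\delta^{*k}$ is a direct sum of shifts of simple perverse sheaves.

We first show, by induction on $k$, that every such summand in nonzero perverse degree is a shift of a lisse sheaf. There is nothing to prove for $k=1$. The addition map $s:C\times J\to J$ is smooth and proper, with connected fibres of dimension one. Hence convolution with $\delta$ preserves the property of having lisse cohomology sheaves. So it suffices to prove that $\delta*Q$ is perverse whenever $Q$ is a simple perverse summand of $\delta^{*k}$ that is not a shifted lisse sheaf.

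Put $\widetilde Q=\mathrm{pr}_2^*Q[1]$. This is a simple perverse sheaf on $C\times J$, and $\delta*Q=Rs_*\widetilde Q$ lies in perverse degrees $-1,0,1$ [BBD, §4.2]. Suppose that it has a summand $Q'[1]$ or $Q'[-1]$, with $Q'$ simple perverse. By adjunction we obtain a nonzero map $s^*Q'[1]\to\widetilde Q$ or $\widetilde Q\to s^*Q'[1]$, respectively. Both objects are simple perverse sheaves, so this map is an isomorphism.

Restricting to $\{x\}\times J$ shows that $Q$ is isomorphic to the pullback of $Q'$ under translation by $x$, for every $x\in C$. Consider the largest open set on which the cohomology sheaves of $Q$ are lisse. It is nonempty and invariant under translation by $C-C$, which generates $J$. So it is all of $J$, a contradiction. This completes the induction.

Next we show that lisse summands of $K_{a,k}$ are constant. A simple lisse sheaf $\mathcal L$ on $J$ has rank one, because $\pi_1(J)$ is abelian. If $\mathcal L[-d]$ is a summand of $K_{a,k}$, then $H^\bullet(C_a^k,\pi^*\mathcal L^{-1})$ is nonzero in both degrees $d$ and $d+2g$. On each component, $\pi^*\mathcal L^{-1}$ is the $k$-fold external product of $\mathcal L^{-1}|_C$. If $\mathcal L$ is nontrivial, then so is $\mathcal L|_C$, because $\pi_1(C)\to\pi_1(J)$ is surjective. The Künneth formula then puts all of the cohomology in degree $k$. Hence $\mathcal L$ is trivial.

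This gives the decomposition. Each summand $\overline{\mathbb Q}_\ell[-d]$ contributes to $H^d(J,K_{a,k})=H^d(C_a^k)[\varepsilon]$. So (5) bounds the number of these summands, and (6) gives $d\le k+1$ when $a=-1$. Finally, the cohomology sheaves of $P[-k]$ vanish in degrees greater than $k$. ∎

### 3.2. Generic linear sections

Bertini's theorem does not apply to an arbitrary morphism in positive characteristic, so we check smoothness directly.

**Lemma 3.2.1.** *For $0\le m\le g$, the scheme $W_m$ is empty or smooth of pure dimension $k-m$.*

*Proof.* We may assume that $|a|=1$ and $m\ge1$. Identify each cotangent space of $J$ with $V=H^0(C,\Omega^1_C)$. A covector $\xi\in V$ pulls back to zero at $x=(x_1,\dots,x_k)$ exactly when $\xi$ vanishes at every $x_i$. The variety $\Sigma$ of such pairs $(x,[\xi])$, with $\xi\neq0$, has finite fibres over $\mathbb P(V)$. Thus $\dim\Sigma\le g-1$.

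Let $l_1,\dots,l_m$ be linear forms that cut $J$ transversely, as general ones do. Suppose that their pullbacks vanish at $x$ and have dependent differentials there. Then there are $[\lambda]\in\mathbb P^{m-1}$ and $(x,[\xi])\in\Sigma$ such that all $l_i$ vanish at $\pi(x)$, and the differential of $\sum\lambda_il_i$ on $J$ at $\pi(x)$ is proportional to $\xi$.

For fixed $(x,[\xi],[\lambda])$, these are $m+(g-1)$ independent linear conditions on $(l_1,\dots,l_m)$, since $|3\Theta|$ is very ample. The triples $(x,[\xi],[\lambda])$ form a variety of dimension at most $(g-1)+(m-1)$. So for the generic tuple of linear forms there is no such triple. ∎

**Lemma 3.2.2.** *Let $\chi_{m,k}=\sum_i(-1)^i\dim H^i(W_m)[\varepsilon]$. Then $|\chi_{m,k}|\ll B(a,k)$.*

*Proof.* We first reduce to characteristic zero. If $\Omega$ has characteristic $p$, lift the pointed curve $C$ to the ring of Witt vectors of $\Omega$. The Jacobian, the map $\pi$ and the line bundle $\mathcal O(3\Theta)$ lift with it. Since $H^1(J,\mathcal O(3\Theta))=0$, the $m$ sections defining $J_m$ lift too. Their pullbacks define an $\mathfrak S_k$-equivariant proper lift of $W_m$, which is smooth by Lemma 3.2.1. Smooth and proper base change preserves $\chi_{m,k}$. By the Lefschetz principle we may therefore work over $\mathbb C$. The lifted sections need not be generic, but we will use only that they cut out $W_m$ transversely.

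Let $\sigma\in\mathfrak S_k$ have cycle lengths $b_1,\dots,b_s$. Its fixed locus in $C_a^k$ is $F\cong C_a^s$, and $\pi|_F$ is the map $(x_i)\mapsto\sum b_ix_i$. The equations of $W_m$ are $\sigma$-invariant, and independent invariant covectors stay independent on the subspace of invariant vectors. So $W_m$ meets $F$ transversely. Write $H$ for the class of $3\Theta$. The Lefschetz formula for an automorphism of finite order and the adjunction formula give
$$\sum_i(-1)^i\operatorname{tr}\big(\sigma\mid H^i(W_m)\big)=\chi(W_m\cap F)=\int_F c_\bullet(T_F)\cdot\pi^*\Big(\frac H{1+H}\Big)^m,\tag{10}$$
where $c_\bullet$ is the total Chern class.

Give $H_{\rm even}(J,\mathbb Q)$ the Pontryagin product. Its unit is the class of a point, and $\gamma=[C]$ satisfies $\gamma^{g+1}=0$. Multiplication by $b$ on $J$ acts on $H_2$ by $b^2$. Therefore
$$\pi_*\big(c_\bullet(T_F)\cap[F]\big)=\prod_{i=1}^s|a|\,\big(2-2g+b_i^2\gamma\big).$$
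Let $\lambda_m$ be the linear functional given by pairing with $(H/(1+H))^m$. The numbers $\lambda_m(\gamma^j)$ depend only on $g$, $m$ and $j$, by Poincaré's formula.

Put $\eta=\operatorname{sgn}a$, so that $\varepsilon(\sigma)=\prod\eta^{b_i-1}$. Average (10) against $\varepsilon$ and apply the cycle index formula. We find that $\chi_{m,k}$ is obtained by applying $\lambda_m$ to the coefficient of $t^k$ in
$$\exp\Big(|a|\sum_{b\ge1}\frac{\eta^{b-1}t^b}{b}\,(2-2g+b^2\gamma)\Big)=(1-\eta t)^{a(2g-2)}\sum_{j=0}^g\frac{(|a|t)^j}{j!\,(1-\eta t)^{2j}}\,\gamma^j .$$

We bound the three scalar factors coefficient by coefficient, in absolute value. The series $(1-\eta t)^{a(2g-2)}$ is dominated by $(1-t)^{-|a|(2g-2)}$. The monomial $(|a|t)^j/j!$ is dominated by $(1-t)^{-|a|}$. The series $(1-\eta t)^{-2j}$ is dominated by $(1-t)^{-2g}$. Their product is thus dominated by $(1-t)^{-4g|a|}$, and the lemma follows. ∎

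### 3.3. Proof of Theorem B

Write $K_{a,k}=P[-k]\oplus K'$ as in Lemma 3.1.1. Restriction to a Cartier divisor has perverse amplitude $[-1,0]$, so $P[-k]|_{J_l}$ lies in perverse degrees at least $k-l$. The variety $J_l\setminus J_{l+1}$ is affine. Artin vanishing [BBD, §4.1] therefore gives
$$H^i_c(J_l\setminus J_{l+1},P[-k])=0\qquad\text{for }i<k-l.$$
Applying this for $l=0,\dots,m-1$, we obtain $H^i(J_m,P[-k])\cong H^i(J,P[-k])$ for $i<k-m$. By (5), these groups have total dimension at most $B(a,k)$. Also $\dim H^\bullet(J_m,K')\le B(a,k)\dim H^\bullet(J_m)$. Hence
$$\beta:=\sum_{i<k-m}\dim H^i(W_m)[\varepsilon]\ \ll\ B(a,k).$$

By Lemma 3.2.1 and equivariant Poincaré duality, the corresponding sum over $i>k-m$ also equals $\beta$. The group in degree $k-m$ then has dimension at most $|\chi_{m,k}|+2\beta$. Lemma 3.2.2 now gives $\dim H^\bullet(W_m)[\varepsilon]\ll B(a,k)$ for $0\le m\le g$. Since $J_m$ is empty for $m>g$, this proves the theorem. ∎

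### 3.4. Fibres of Abel–Jacobi maps

Fix $r\ge1$, and suppose given the following data:

- a finite set $E\subset\mathbb Z_{\ge0}^r\setminus\{0\}$, with integers $a_e\ne0$ and $k_e\ge1$ for $e\in E$;
- a subset $I\subset\{1,\dots,r\}$, with line bundles $L_i$ for $i\in I$ such that $d_i:=\deg L_i-\sum_ee_ik_e$ lies between $0$ and $2g-2$.

A point of $C_{a_e}^{k_e}$ determines a divisor $S_e$ of degree $k_e$ on $C$. Let
$$Y\subset\prod_{e\in E}C_{a_e}^{k_e}\times\prod_{i\in I}\operatorname{Sym}^{d_i}C\tag{11}$$
be the closed subvariety on which $\sum_ee_iS_e+D_i\in|L_i|$ for every $i\in I$, where $D_i$ is the coordinate in $\operatorname{Sym}^{d_i}C$. The group $\prod_e\mathfrak S_{k_e}$ acts on $Y$. Put $\varepsilon=\boxtimes_e\,\varepsilon_{a_e}$ and $m=\sum_e|e|k_e$.

**Proposition 3.4.1.**

1. *For every $\theta>1$ we have $\dim H^\bullet(Y)[\varepsilon]\ll_\theta\theta^m\prod_eB(a_e,k_e)$, uniformly in the data above.*
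2. *Let $Y_k$ be as in (2), with $k\ge1$ and $0\le n-2k\le2g-2$. Then $H^\bullet(Y_k)[\operatorname{sgn}]$ has dimension $O(k^{4g-1})$ and vanishes in degrees greater than $k+4g$.*

*Proof.* (1) If $I$ is empty, use (5). Otherwise, define $\varphi_e:J\to J^I$ by $x\mapsto(e_ix)_{i\in I}$. Let $G$ be the pushforward of the constant sheaf along $\prod_{i\in I}\operatorname{Sym}^{d_i}C\to J^I$. There are only finitely many possibilities for $I$ and $G$. By proper base change and the Künneth formula, $H^\bullet(Y)[\varepsilon]$ is the cohomology of a stalk of the convolution of $G$ with all the complexes $R\varphi_{e*}K_{a_e,k_e}$, $e\in E$.

Using binary expansions of the $e_i$, we can factor $\varphi_e$ into three stages. First include $J$ in $J\times J^I$ by $x\mapsto(x,0)$. Then apply $O(\log(2|e|))$ self-maps of $J\times J^I$, each of which either doubles the second component or adds $x$ to one of its coordinates. Finally project to $J^I$. All of these maps come from a fixed finite list. Theorem 2.3.1 and Theorem B therefore give
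$$c(R\varphi_{e*}K_{a_e,k_e})\le(2|e|)^{O(1)}B(a_e,k_e).$$
By (8) and (9),
$$\dim H^\bullet(Y)[\varepsilon]\ll(m+2)^{O(\#E)}\prod_eB(a_e,k_e).$$

For any $T\geq1$, at most $(T+1)^r$ elements of $E$ have $|e|\le T$, and at most $m/T$ have $|e|>T$. Taking $T=(m+1)^{1/(r+1)}$ gives $\#E\ll(m+1)^{r/(r+1)}$. So the factor $(m+2)^{O(\#E)}$ is $O_\theta(\theta^m)$.

(2) Here $E=\{2\}$ and $a_2=-1$. The map $\varphi_2$ is fixed and there is a single convolution, so the same argument bounds the dimension by $O(B(-1,k))=O(k^{4g-1})$.

For the vanishing, let $\Gamma\subset J\times\operatorname{Sym}^{n-2k}C$ be the subvariety of pairs $(y,D)$ such that $2y+D$ has the class of $L$, with degrees normalized by the base point. It is finite over $\operatorname{Sym}^{n-2k}C$, so $\dim\Gamma\le2g-2$. The group $H^\bullet(Y_k)[\operatorname{sgn}]$ is the cohomology of $\Gamma$ with coefficients in the pullback of $K_{-1,k}$. By Lemma 3.1.1, it vanishes in degrees greater than $k+1+2\dim\Gamma$. ∎

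## 4. Hadamard convergence with local conditions

In this section we prove Theorem D. We write the zeta function as a sum of classes of the varieties (11). Proposition 3.4.1 bounds these classes independently of the line bundles, and the theorem follows by dominated convergence. Throughout, $C$ is defined over $\mathbb F_q$ and $n_i=\deg L_i\ge2g-1$.

### 4.1. The exponents

If $r=1$, then the coefficients of $h$ lie in $\{0,1,-1\}$. So $|h(t)-1|\le\sum_{e\ge2}2^{-e}=1/2$ for $|t|\le1/2$. This verifies the hypothesis of Theorem D in that case.

**Lemma 4.1.1.** *If $h$ has no zero on the polydisc $|t_i|\le1/q$, then there is a real number $\rho$ with $q^{-1}<\rho<q^{-1/2}$ and $\sum_e|a_e|\rho^{|e|}<\infty$.*

*Proof.* By compactness, $h$ has no zero on a closed polydisc of some radius $R\in(1/q,1)$. Write $\log h=\sum b_et^e$. Cauchy's estimate gives $|b_e|\le AR^{-|e|}$ for a constant $A$. Taking logarithms in (3) gives $b_e=\sum_{d\mid e}a_{e/d}/d$. Möbius inversion gives $a_e=\sum_{d\mid e}\mu(d)\,b_{e/d}/d$, so $|a_e|\le A|e|R^{-|e|}$. Any $\rho$ strictly between $1/q$ and $\min(R,q^{-1/2})$ will do. ∎

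### 4.2. The sieve

Let $\mathbf k=(k_e)$ range over finitely supported families of nonnegative integers, indexed by the $e$ with $a_e\neq0$. Put $m_i=\sum_ee_ik_e$ and $m=\sum_im_i$. If $m_i>n_i$ for some $i$, set $T_{\mathbf k}=0$. Otherwise, let $Y_{\mathbf k}$ be the variety (11) attached to
$$E=\{e:k_e>0\},\qquad I=\{i:n_i-m_i\le2g-2\}.$$
It is defined over $\mathbb F_q$. Set
$$T_{\mathbf k}=\prod_e(\operatorname{sgn}a_e)^{k_e}\cdot\big[H^\bullet(Y_{\mathbf k})[\varepsilon]\big]\cdot(\mathbb L-1)^{\#I}\prod_{i\notin I}\big(\mathbb L^{n_i-m_i+1-g}-1\big).$$

**Lemma 4.2.1.** *In $\mathcal R$, we have $Z_{U_{\mathbf L,\mathcal S}}=\sum_{\mathbf k}T_{\mathbf k}$.*

*Proof.* It suffices to check the identity after applying each $N_j$. Rewrite (3) as
$$\sum_{u\in\mathcal S}t^u=\prod_i(1-t_i)^{-1}\prod_e(1-t^e)^{-a_e},$$
and apply this at every closed point of $C_{\mathbb F_{q^j}}$. Let $(A_1,\dots,A_r)$ be a tuple of effective divisors. We find that the sum of $\prod_e\tau_{a_e}(S_e)$, over all families of effective divisors $(S_e)$ with $\sum_ee_iS_e\le A_i$ for every $i$, equals $1$ if all multiplicity vectors of the tuple lie in $\mathcal S$, and equals $0$ otherwise. Summing over tuples of nonzero sections gives
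$$\#U_{\mathbf L,\mathcal S}(\mathbb F_{q^j})=\sum_{(S_e)}\ \prod_e\tau_{a_e}(S_e)\prod_{i=1}^r\Big(q^{\,j\,h^0(L_i(-\sum_ee_iS_e))}-1\Big).$$

Collect the terms with $\deg S_e=k_e$ for all $e$. They vanish if $m_i>n_i$ for some $i$. Otherwise, for $i\notin I$, the $i$th factor is $q^{j(n_i-m_i+1-g)}-1$ by Riemann–Roch. For $i\in I$, it is $q^j-1$ times the number of effective divisors $D_i$ over $\mathbb F_{q^j}$ with $\sum_ee_iS_e+D_i\in|L_i|$.

What remains is a sum of $\prod_e\tau_{a_e}(S_e)$ over the rational points of the subvariety of $\prod_e\operatorname{Sym}^{k_e}C\times\prod_{i\in I}\operatorname{Sym}^{n_i-m_i}C$ defined by these linear equivalences. The preimage of this subvariety is $Y_{\mathbf k}$, so its cohomology with coefficients in $\boxtimes_e\mathcal F_{a_e,k_e}$ is $H^\bullet(Y_{\mathbf k})[\varepsilon]$. Lemma 2.2.1 and the Grothendieck–Lefschetz formula show that the collected terms add up to $N_jT_{\mathbf k}$. ∎

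### 4.3. Proof of Theorem D

Put $\widetilde T_{\mathbf k}=\mathbb L^{-\sum_i(n_i+1-g)}T_{\mathbf k}$, and suppose that $m_i\le n_i$ for all $i$. The normalized factor belonging to $i$ is
$$\mathbb L^{g-1-n_i}(\mathbb L-1)\quad\text{if }i\in I,\qquad\qquad\mathbb L^{-m_i}-\mathbb L^{g-1-n_i}\quad\text{if }i\notin I.$$
In both cases its norm is $O(q^{-m_i})$. Also $\dim Y_{\mathbf k}\le\sum_ek_e+2gr$. Take $\rho$ as in Lemma 4.1.1, and apply (4) and Proposition 3.4.1(1) with $\theta=q\rho$. This gives
$$\|\widetilde T_{\mathbf k}\|\ \ll_\rho\ M_{\mathbf k}:=\prod_eB(a_e,k_e)\,\big(q\rho^{|e|}\big)^{k_e},$$
uniformly in $\mathbf k$ and $\mathbf L$. Moreover,
$$\sum_{\mathbf k}M_{\mathbf k}=\prod_e\big(1-q\rho^{|e|}\big)^{-4g|a_e|}<\infty,$$
because $q\rho^{|e|}\le q\rho^2<1$ and $\sum_e|a_e|\rho^{|e|}<\infty$.

Now fix $\mathbf k$ and let $\min_in_i\to\infty$. Eventually $I$ is empty and $Y_{\mathbf k}=\prod_eC_{a_e}^{k_e}$. Hence
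$$\widetilde T_{\mathbf k}\longrightarrow\prod_e\sigma_{a_e,k_e}\mathbb L^{-|e|k_e},$$
and the right side has norm at most $M_{\mathbf k}$. By Lemma 4.2.1 and dominated convergence, the normalized zeta functions converge in $\mathcal H$ to the absolutely convergent sum
$$\sum_{\mathbf k}\prod_e\sigma_{a_e,k_e}\mathbb L^{-|e|k_e}.$$
By (7), this sum is the expansion of $\prod_e\zeta_C(|e|)^{a_e}$. In particular, that product converges. ∎

## 5. Sections with simple zeros

In this section we prove Theorems A and C. We first explain how they relate to what is known about the cohomology of spaces of smooth divisors.

Vakil and Wood [VW] predicted that this cohomology stabilizes as the line bundle becomes more ample. Stabilization was proved by Tommasi [To] for projective space, by Aumonier [Au] for smooth complex projective varieties, and by Das and Howe [DH] in arbitrary characteristic. These theorems describe a range of cohomological degrees that grows with the line bundle. Hadamard convergence also requires control of the cohomology outside that range.

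Subexponential Betti bounds were proposed in [BDH, §1.7.1] as a way to obtain this control. Theorem C supplies such a bound for curves, in all degrees at once. To get the sharp rate in Theorem A, we work with the individual terms of the sieve, since we also know in which degrees their cohomology lies.

### 5.1. Proof of Theorem A

Take $r=1$ and $\mathcal S=\{0,1\}$. Then $h=1-t^2$, so $a_2=-1$ and all other exponents vanish. Let $k_0=\lfloor(n-2g+1)/2\rfloor$. Lemma 4.2.1 and (7) give
$$\begin{aligned}\mathbb L^{g-1-n}Z_{U_L}-\zeta_C(2)^{-1}={}&-\sum_{k>k_0}\sigma_{-1,k}\,\mathbb L^{-2k}\ -\ \mathbb L^{g-1-n}\sum_{k\le k_0}\sigma_{-1,k}\\&+\mathbb L^{g-1-n}(\mathbb L-1)\sum_{k_0<k\le n/2}(-1)^k\big[H^\bullet(Y_k)[\operatorname{sgn}]\big].\end{aligned}$$

By (4) and (6), $\|\sigma_{-1,k}\|\ll(k+1)^{2g-1}q^{k/2}$. Since $k_0=n/2+O(1)$, each of the first two terms has norm $O(n^{2g-1}q^{-3n/4})$. The last sum has at most $g$ summands. By (4) and Proposition 3.4.1(2), each summand has norm $O(n^{4g-1}q^{n/4})$. So the third term has norm $O(n^{4g-1}q^{-3n/4})$. This proves the estimate.

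To deduce (1), let $C\subset\mathbb P^M$ and $L=\mathcal O_C(d)$. For large $d$, the restriction map $H^0(\mathbb P^M,\mathcal O(d))\to H^0(C,L)$ is surjective and $U_L$ is nonempty. Then $U_d$ is the product of $U_L$ with an affine space, and $\mathbb L^{-\dim U_d}Z_{U_d}=\mathbb L^{g-1-n}Z_{U_L}$.

It remains to show that the rate is optimal. Suppose that the norm in Theorem A were $O(q^{-\lambda n})$ for some $\lambda>3/4$, uniformly in $L$. Apply $N_1$ and sum over $L\in\operatorname{Pic}^n(C)$, a set whose cardinality is independent of $n$. The number of reduced effective divisors of degree $n$ would then be $Aq^n+O(q^{(1-\lambda)n})$ for a constant $A$. Their generating function would therefore have no pole on the circle $|t|=q^{-1/4}$.

This generating function is the ordinary quotient of rational functions $Z_C(t)/Z_C(t^2)$. Since $g\ge1$, the denominator has zeros, and by Weil's theorem they lie on $|t|=q^{-1/4}$. The zeros of the numerator lie on $|t|=q^{-1/2}$, so they cannot cancel them. This is a contradiction. ∎

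### 5.2. Proof of Theorem C

We use inclusion-exclusion on sheaves, in the form of a complex of sign-isotypic parts. This complex, and the observation that diagonals do not contribute to it, appear in Das–Howe [DH, §6.5 and §7.2], where they are credited to O. Banerjee. In our setting the relevant map is finite, so both facts can be checked on stalks.

Let $j:U^\circ\hookrightarrow|L|$ be the locus of reduced divisors. Let $Z=\{(x,D)\in C\times|L|:2x\le D\}$, with its finite projection $\phi:Z\to|L|$. Exterior multiplication by the unit section of $\phi_*\overline{\mathbb Q}_\ell$ defines a complex
$$0\to j_!\overline{\mathbb Q}_\ell\to\overline{\mathbb Q}_\ell\to\phi_*\overline{\mathbb Q}_\ell\to\Lambda^2\phi_*\overline{\mathbb Q}_\ell\to\cdots .$$
It is exact. This is clear over $U^\circ$, and at any other point $D$ its stalk is the augmented cochain complex of the simplex with vertex set $\phi^{-1}(D)$. The terms $\Lambda^k$ with $k>n/2$ vanish.

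The sheaf $\Lambda^k\phi_*\overline{\mathbb Q}_\ell$ is the sign part of the pushforward of the constant sheaf from the $k$-fold fibre power of $Z$ over $|L|$. The variety $Y_k$ of (2) is finite over $|L|$. It maps equivariantly to this fibre power, injectively on geometric points, and its image contains every tuple of distinct points. A tuple with a repeated point is fixed by a transposition, so its orbit contributes nothing to the sign part of a stalk. Thus
$$H^\bullet\big(|L|,\Lambda^k\phi_*\overline{\mathbb Q}_\ell\big)\cong H^\bullet(Y_k)[\operatorname{sgn}],$$
and the exact complex gives
$$\dim H^\bullet_c(U^\circ)\le\sum_{0\le k\le n/2}\dim H^\bullet(Y_k)[\operatorname{sgn}].$$

If $n-2k\ge2g-1$, then $Y_k\to C^k$ is a bundle of projective spaces of dimension at most $n$, pulled back from $\operatorname{Sym}^kC$. By (6), these values of $k$ contribute $O(n^{2g+1})$ in total. The remaining values, of which there are at most $g$, contribute $O(n^{4g-1})$ by Proposition 3.4.1(2). Since $2g+1\le4g-1$, we obtain $\dim H^\bullet_c(U^\circ)\ll n^{4g-1}$.

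Finally, $U_L$ is smooth and is a $\mathbb G_m$-torsor over $U^\circ$. The Leray spectral sequence and Poincaré duality give $\dim H^\bullet(U_L)\le2\dim H_c^\bullet(U^\circ)$. ∎
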